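\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\usig}{\underline{\sigma}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The exact size of the rearrangement test]{The exact size of the rearrangement test with a single treated cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rearrangement test of Hagemann (2020) compares one treated cluster to finitely many control clusters of unknown and unequal variance. It is calibrated with an upper bound on its size. I replace the bound by the exact size, for every number of controls, every weight, and every limit on heterogeneity. Two controls then suffice for any significance level, and the recalibrated test is uniformly more powerful than the original. The main step is a monotonicity theorem for the null rejection probability that also holds for logistic, Laplace, and Student errors. It allows any number of controls to be exempt from the limit on heterogeneity. If a fixed share of a growing number of controls is exempt and the limit is not too tight, the test attains the known-variance power bound under homogeneous controls, whereas the $t$ test of Lau and Li (2025) does not. I also find the exact size when the exempt controls are completely arbitrary.
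\vskip 1em \noindent
\emph{JEL classification}: C01, C12, C21\\
\emph{Keywords}: cluster-robust inference, difference in differences, least favorable configuration, heterogeneity, Behrens-Fisher problem
\end{abstract}

\maketitle

\section{Introduction}

Many policies are adopted by one state, one industry, or one school district. An evaluation of such a policy yields one estimate from the treated cluster and a handful of estimates from control clusters. If the clusters are large, the estimates are approximately independent and normal, but their variances are unknown and need not be equal. One draw says nothing about its own variance, so a useful test has to limit how noisy the treated cluster can be relative to the controls. \citet{hagemann2020} showed that such a limit is enough. His \emph{rearrangement test} is valid if the standard deviation of the treated estimate is at most $\varrho$ times that of all but one of the $q$ control estimates. The test depends on a weight $w$, which he chooses from an upper bound on its size. That bound never falls below $7/2^{q+1}$ and is loose when $q$ is small. His table of weights has a 5\% test from $q=15$ on and a 1\% test from $q=20$ on.

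In this paper, I determine the size of the rearrangement test exactly. In Hagemann's model it is the maximum of a single integral over one scalar in $[0,1]$. The formula holds for all $q\ge 2$, all $w$, and all $\varrho$, and it tends to zero as $w\to1$, so every significance level is feasible. It follows that both correction terms in the original bound can be deleted. It also follows that the worst case is not always the expected one, in which the unrestricted control has variance zero. The proof rests on the observation that capping all control standard deviations at a common value can only raise the null rejection probability. This is true well beyond the normal distribution, and it lets me exempt any number $m$ of controls from the limit on heterogeneity. For $m\geq 2$ the exact size is a maximum over $[0,1]^m$, and the scalar formula is an upper bound with an explicit error that is typically of order $m/q^2$.

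The closest later work is \citet{lauli2025}. They introduce the model with several exempt controls and obtain the exact size of a different test, the $t$ test, for normal estimates. Their test is available at every level with two or more controls. The results here give the rearrangement test the same range and go further in three respects. First, the least favorable configuration is located for a class of non-normal distributions. Second, the exact size is also found when the exempt controls are biased, dependent, or chosen by an adversary. Third, the rearrangement test can be much more powerful. If half of many controls are exempt and $\varrho$ is large enough, the $t$ test needs an effect at least $\sqrt2$ times as large to match its power under homogeneous controls. I do not claim that the rearrangement test is more powerful at every alternative.

The study of worst-case variances for tests on independent normal variables owes much to \citet{bakirovszekely2006}, whose result on the one-sample $t$ test underlies the cluster-robust methods of \citet{ibragimovmueller2010}. Those methods, like those of \citet{ibragimovmueller2016} and \citet{canayetal2017}, need several treated clusters. \citet{conleytaber2011} and \citet{fermanpinto2019} allow for one treated cluster but need many controls and either homogeneity or a known form of heterogeneity. \citet{alvarezetal2025} survey the area. My main proof interchanges two coordinates and uses a monotone likelihood ratio, a familiar device from the theory of arrangement inequalities \citep{hollanderetal1977}.

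Section~\ref{s:normal} contains the finite-sample results on size and power. Section~\ref{s:cluster} carries them over to cluster-level estimates. Section~\ref{s:numerical} gives numerical examples, and Section~\ref{s:conc} concludes with an open question. All proofs are in the appendix. Statements and numbers attributed to \citet{hagemann2020} refer to the arXiv version.

Throughout, $\Phi$ and $\phi$ are the standard normal distribution and density functions, $x\wedge y=\min\{x,y\}$, and $\leadsto$ is weak convergence.

\section{Exact size with heterogeneous variables}\label{s:normal}

This section locates the least favorable scales (Theorem~\ref{t:scales}), computes the size of the test (Theorem~\ref{t:size}), and compares its power to that of the $t$ test (Theorem~\ref{t:power}).

Let $q\ge2$. The treated observation and the control observations are
\[
Y=\mu_0+\delta+\sigma Z_0,\qquad X_k=\mu_0+\sigma_kZ_k,\quad 1\le k\le q,
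\]
where $Z_0,\dots,Z_q$ are independent. They are standard normal except in Theorem~\ref{t:scales}. The problem is to test $H_0\colon\delta=0$ against $\delta>0$. Write $\bar X$ for the mean and $M$ for the maximum of $X=(X_1,\dots,X_q)$.

For a weight $w\in[0,1)$, the rearrangement test lists $(1+w)(Y-\bar X)$, $(1-w)(Y-\bar X)$, $X_1-\bar X,\dots,X_q-\bar X$. It rejects if sorting the list in decreasing order does not change the difference between the mean of the first two entries and the mean of the others. This happens if and only if the first two entries are the two largest. Because $M-\bar X\ge0$, the test is
\begin{equation}\label{eq:test}
\varphi_w(Y,X)=1\{(1-w)(Y-\bar X)\ge M-\bar X\}=1\{Y\ge g(X)\},
\end{equation}
where
\begin{equation}\label{eq:g}
g(X)=M+\beta\sum_{k=1}^q(M-X_k),\qquad \beta=\frac{w}{q(1-w)}.
\end{equation}
The test is invariant to common shifts and positive rescalings of the data. Its rejection region shrinks as $w$ grows.

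Fix $\bar\sigma,\usig>0$ and an integer $0\le m\le q-1$. Put $\varrho=\bar\sigma/\usig$ and $p=q-m$. The nuisance parameter $\lambda=(\mu_0,\sigma,\sigma_1,\dots,\sigma_q)$ ranges over
\[
\Lambda_m=\bigl\{\lambda\in\R\times(0,\bar\sigma]\times[0,\infty)^q:\sigma_k\ge\usig\text{ for at least $p$ indices $k$}\bigr\}.
\]
Thus $m$ controls, whose identity is unknown, are \emph{exempt} from the lower limit. Let $R(\sigma;\sigma_1,\dots,\sigma_q)$ be the null rejection probability and let $\size_m(w)$ be its supremum over $\Lambda_m$. Since $R$ is continuous, it makes no difference that zero scales are allowed. Up to scale, $\Lambda_m$ is the model of \citet{lauli2025} with their $k$ equal to $m+1$. The case $m=1$ is the model of \citet{hagemann2020}, whose Theorem~2.1 states that $\size_1(w)$ is at most
\begin{equation}\label{eq:xi}
\begin{split}
\xi_q(w,\varrho)=\frac1{2^{q+1}}&+\int_0^\infty\Phi\bigl((1-w)\varrho y\bigr)^{q-1}\phi(y)\,dy\\
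&+\min_{t>0}\Bigl(\Phi\bigl(\sqrt{q-1}\,wt\bigr)^{q-1}+2\Phi(-qt)\Bigr).
\end{split}
\end{equation}

The obstacle to an exact result is that $R$ is not monotone in the $\sigma_k$. A noisier control tends to raise $M$, which makes rejection harder. It also adds noise to $\bar X$, which can make rejection easier. The first theorem shows that the former effect always wins for the noisiest control.

\begin{theorem}[Least favorable scales]\label{t:scales}
Let $Z_0$ have density $h_0$ and let $Z_1,\dots,Z_q$ have density $h$. Suppose that $h_0$ and $h$ are continuous, even, and strictly decreasing on $[0,\infty)$, that $\E|Z_1|<\infty$, and that $t\mapsto\log h(e^t)$ is concave. Then, for every $w\in[0,1)$, the function $R$ is nondecreasing in $\sigma$ and
\begin{equation}\label{eq:cap}
R(\sigma;\sigma_1,\dots,\sigma_q)\le R(\sigma;\sigma_1\wedge t,\dots,\sigma_q\wedge t)\qquad\text{for all }t>0.
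\end{equation}
Consequently, for every $0\le m\le q-1$,
\begin{equation}\label{eq:cube}
\size_m(w)=\max_{(s_1,\dots,s_m)\in[0,1]^m}R(\varrho;1,\dots,1,s_1,\dots,s_m).
\end{equation}
\end{theorem}

The concavity condition says that $-xh'(x)/h(x)$ is nondecreasing on $(0,\infty)$. This function is $x^2$ for the normal, $x$ for the Laplace, $x\tanh(x/2)$ for the logistic, and $(d+1)x^2/(d+x^2)$ for the Student distribution with $d>1$ degrees of freedom. All of these are covered, and the treated and control errors may have different shapes.

I now return to normal variables. Let $\bar Z_p$ and $M_p$ be the mean and the maximum of $Z_1,\dots,Z_p$. Let $F_p$ be the distribution function of the extreme deviate $D_p=M_p-\bar Z_p$. It can be computed from $F_1(t)=1$ and the classical recursion \citep{mckay1935,nair1948}
\[
F_p(t)=\frac{p^{3/2}}{\sqrt{2\pi(p-1)}}\int_0^t\exp\Bigl(-\frac{px^2}{2(p-1)}\Bigr)F_{p-1}\Bigl(\frac{px}{p-1}\Bigr)dx,\qquad t\ge0.
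\]
Put $H_p(\kappa)=P(\kappa Z_0>D_p)=\int_0^\infty F_p(\kappa y)\phi(y)\,dy$. With $a=(1-w)\varrho$ and $\epsilon=w/q$, define for $s\in[0,1]$
\[
\kappa(s)=\sqrt{a^2+(1-p\epsilon)^2/p+m\epsilon^2s^2}
\]
and, if $m\ge1$,
\begin{gather*}
\gamma(s)=\frac{a^2-\epsilon(1-p\epsilon)-\epsilon(1-m\epsilon)s^2}{(1-w)\sqrt{\varrho^2/p+(\varrho^2+1/p)s^2/m}},\\
\psi(s)=\int_0^\infty F_p\bigl(\kappa(s)y\bigr)\Phi\bigl(\gamma(s)y\bigr)\phi(y)\,dy.
\end{gather*}
Finally, let
\[
\zeta_0(w)=H_q\bigl((1-w)\sqrt{\varrho^2+1/q}\bigr),\qquad \zeta_m(w)=\max_{0\le s\le1}\psi(s)\quad\text{if }m\ge1.
\]
The next theorem is the main result.

\begin{theorem}[Exact size]\label{t:size}
Let $q\ge2$, $\varrho>0$, and $w\in[0,1)$.
\begin{enumerate}
\item[(i)] If $m=0$ or $m=1$, then $\size_m(w)=\zeta_m(w)$.
\item[(ii)] If $m\ge1$, then $\psi(0)\le\size_m(w)\le\zeta_m(w)$. If in addition $a^2\ge\epsilon(1-p\epsilon)$, then
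\[
\zeta_m(w)-\psi(0)\le\frac{m\epsilon^2}{8a^2}.
\]
\item[(iii)] For every $m$, the function $\zeta_m$ is continuous and strictly decreasing on $[0,1)$, and $\zeta_m(w)\to0$ as $w\to1$.
\end{enumerate}
\end{theorem}

Part (i) settles Hagemann's model. Part (ii) shows that little is lost by using $\zeta_m$ when $m\ge2$. Its extra condition holds if $a^2\ge1/q$, and the error is at most $m/(8q^2)$ if $a\ge1$. Two simpler bounds follow from the theorem.

\begin{corollary}[Simple bounds]\label{c:simple}
\textup{(i)} If $m\ge1$, then
\[
\zeta_m(w)\le\int_0^\infty\Phi\bigl((1-w)\varrho y\bigr)^{p}\phi(y)\,dy,
\]
with equality if and only if $w=0$.

\textup{(ii)} Let $0\le b\le\varrho$ and
\begin{equation}\label{eq:closed}
w=1-\sqrt{\frac{qb^2+1}{q\varrho^2+1}}.
\end{equation}
Then $\zeta_m(w)\le\int_{-\infty}^\infty\Phi(by)^p\phi(y)\,dy$ for every $m$, with equality if $m=0$. For $b=1$,
\[
\frac1{p+1}-\frac m{8q^2}-\frac1{2^p}\le\size_m(w)\le\frac1{p+1}.
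\]
\end{corollary}

By part (i), the middle term of \eqref{eq:xi} is a valid bound on its own.\footnote{The proof does not use \eqref{eq:xi}, so it also confirms that bound. This is of some use because the original derivation of the third term treats $\prod_k\Phi(wvt/\sigma_k)-\prod_k\Phi(-wvt/\sigma_k)$, with $v^2=\sum_k\sigma_k^2$, as decreasing in each $\sigma_k$. In general it is not. It tends to $\Phi(wt)>1/2$ as one $\sigma_k\to\infty$, whereas for $q\geq 3$ it is below $1/2$ at equal scales and small $t$.} Part (ii) gives weights that need no numerical integration at the level $1/(p+1)$, and one root $b$ for all $\varrho\ge b$ at other levels above $2^{-p}$.

It is natural to expect that the maximum of $\psi$ is at $s=0$, and \citet{hagemann2020} describes that configuration as the worst case. This is correct for $q=2$ and $\varrho\ge1$ (Example~\ref{ex:two}) but fails in general.

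\begin{proposition}[The least favorable variance]\label{p:half}
Let $m=1$ and fix $w\in(0,1)$ and $\varrho>0$. If $s_q$ maximizes $\psi$, then $s_q^2\to1/2$ as $q\to\infty$.
\end{proposition}

The reason is that a control with a moderate variance is almost never the largest of many controls, yet it still adds noise to $\bar X$.

By Theorem~\ref{t:size}(iii), the weight
\begin{equation}\label{eq:wstar}
w^*=\min\{w\in[0,1):\zeta_m(w)\le\alpha\}
\end{equation}
exists for every $\alpha\in(0,1)$, $q\ge2$, $m\le q-1$, and $\varrho>0$. The test $\varphi_{w^*}$ has level $\alpha$. If $m\le1$, then $w^*$ is the smallest weight with that property, and the size equals $\alpha$ whenever $w^*>0$. If $m=1$, then $\zeta_1<\xi_q$ implies that $w^*$ is strictly smaller than any $w\in(0,1)$ with $\xi_q(w,\varrho)=\alpha$. Hence $\varphi_{w^*}$ rejects whenever the original test does, and it has strictly higher power at every $\delta>0$ and $\lambda\in\Lambda_1$.

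The range $w\ge0$ cannot be usefully enlarged. If $w<0$ in the first expression in \eqref{eq:test} and $\sigma_1\to\infty$, the threshold for $Y$ tends to $-\infty$ on $\{Z_1<0\}$. The size is then at least $1/2$.

I next compare $\varphi_{w^*}$ to the $t$ test $1\{Y-\bar X>c_qS\}$, where $S^2=\sum_k(X_k-\bar X)^2/(q-1)$. The constant $c_q$ may be any critical value that gives level $\alpha$ on $\Lambda_m$. This includes the exact one-sided critical value of \citet{lauli2025}.

\begin{theorem}[Power]\label{t:power}
Fix $\alpha\in(0,1/2)$ and put $z=\Phi^{-1}(1-\alpha)$. Let $q\to\infty$, where $m$ and $\varrho$ may depend on $q$. Normalize $\usig=1$ and evaluate power at $\sigma=\varrho$ and $\sigma_1=\dots=\sigma_q=1$.
\begin{enumerate}
\item[(i)] Suppose $p/q\to\nu\in(0,1]$, $\varrho\ge\sqrt{2\log q}/z$, and $\delta=d\varrho$ for a fixed $d>0$. No level-$\alpha$ test has power above $\Phi(d-z)$. The power of $\varphi_{w^*}$ converges to $\Phi(d-z)$. The limit superior of the power of the $t$ test is at most $\Phi(d-z/\sqrt\nu)$.
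\item[(ii)] Suppose $\varrho$ is fixed, $p\to\infty$, $(p\log q)/q\to0$, and $\delta=2\sqrt{\log q}$. The power of $\varphi_{w^*}$ converges to one and the power of the $t$ test converges to zero.
\end{enumerate}
\end{theorem}

Exempt controls are costly for the $t$ test because they can shrink $S$ by the factor $\sqrt{p/q}$. They can shrink the maximum only by about $\sqrt{\log p/\log q}$. For $\alpha=.05$, $\nu=1/2$, and $d=2.5$, the two limits in part (i) are $.80$ and $.57$. The condition on $\varrho$ grows slowly. At $\alpha=.05$ and $q=50$ it is met by $\varrho\geq 1.71$.

The last result of this section drops all assumptions on the exempt controls. They may have the wrong mean and may depend on each other and on the remaining data.

\begin{proposition}[Arbitrary exempt controls]\label{p:arbitrary}
Let $p\ge2$. Suppose that $Y$ and $p$ of the controls are independent normal variables with a common mean, $0<\sigma\le\bar\sigma$, and $\sigma_k\ge\usig$. Let the other $m$ controls be any random variables on the same probability space. The largest possible value of $\E\varphi_w(Y,X)$ is
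\begin{equation}\label{eq:arbitrary}
H_p\biggl(\frac{q(1-w)}{q-mw}\sqrt{\varrho^2+1/p}\biggr).
\end{equation}
\end{proposition}

This expression also tends to zero as $w\to1$, so every level remains feasible.

\section{Inference with cluster-level estimates}\label{s:cluster}

Suppose that the treated cluster identifies a scalar $\theta_1$, that each of $q$ control clusters identifies $\theta_0$, and that $\theta_1-\theta_0$ is the effect of interest. In a difference-in-differences design, these parameters are the mean changes in the outcome from before to after the intervention. Let $\hat\theta_n=(\hat\theta_1,\hat\theta_{0,1},\dots,\hat\theta_{0,q})$ collect estimates computed separately in each cluster from a sample of total size $n$. As in \citet{hagemann2020} and \citet{lauli2025}, who give examples and sufficient conditions, I hold $q$ fixed and assume that
\begin{equation}\label{eq:clt}
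\sqrt n\,(\hat\theta_1-\theta_1,\hat\theta_{0,1}-\theta_0,\dots,\hat\theta_{0,q}-\theta_0)\leadsto N\bigl(0,\diag(\sigma^2,\sigma_1^2,\dots,\sigma_q^2)\bigr)
\end{equation}
as $n\to\infty$. The variances need not be estimable.

\begin{theorem}[Large-sample size and power]\label{t:asy}
Suppose \eqref{eq:clt} holds with $\lambda=(0,\sigma,\sigma_1,\dots,\sigma_q)\in\Lambda_m$ and let $w\in[0,1)$. If $\theta_1=\theta_0+\delta/\sqrt n$, then $\E\varphi_w(\hat\theta_n)$ converges to the rejection probability of $\varphi_w$ in the normal model with parameters $\lambda$ and $\delta$. In particular, if $\theta_1=\theta_0$, then
\[
\lim_{n\to\infty}\E\varphi_w(\hat\theta_n)\le\zeta_m(w),
\]
and for $m\le1$ equality holds for some $\lambda\in\Lambda_m$. If $\theta_1>\theta_0$ is fixed, then $\E\varphi_w(\hat\theta_n)\to1$.
\end{theorem}

\begin{remarks}
(i) Under the null, $\varphi_w(-Y,-X)$ has the same rejection probability as $\varphi_w(Y,X)$, and the two tests reject together with probability zero. The size of the two-sided test is therefore exactly twice the one-sided size.

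(ii) Suppose that $\theta_1=\theta_0$ but that \eqref{eq:clt} is known only for the treated cluster and $p\ge2$ controls with $\sigma_k\ge\usig$. For instance, up to $m$ unidentified controls may violate parallel trends. Then inequality \eqref{eq:drop} in the appendix and Theorem~\ref{t:asy}, applied to these $p$ controls, bound $\limsup_n\E\varphi_w(\hat\theta_n)$ by \eqref{eq:arbitrary}.
\end{remarks}

\begin{algorithm}[Recalibrated rearrangement test]
\leavevmode
\begin{enumerate}
\item Choose $\alpha$, $\varrho$, and the number $m$ of exempt controls.
\item Compute $w=w^*$ from \eqref{eq:wstar}. The weight \eqref{eq:closed} is a simpler, slightly conservative alternative. To allow for arbitrary exempt controls, take the smallest $w$ for which \eqref{eq:arbitrary} is at most $\alpha$.
\item Let $\bar\theta_0$ be the mean of $\hat\theta_{0,1},\dots,\hat\theta_{0,q}$. Reject $\theta_1=\theta_0$ in favor of $\theta_1>\theta_0$ if
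\[
\hat\theta_1-\bar\theta_0\ge\frac{\max_k\hat\theta_{0,k}-\bar\theta_0}{1-w}.
\]
\item For the opposite alternative, change the sign of all estimates. For a two-sided test, run both tests at level $\alpha/2$.
\end{enumerate}
\end{algorithm}

\section{Numerical results}\label{s:numerical}

The new weights in this section come from closed-form expressions. No simulation is involved.

\begin{example}[Closed-form weights]
Let $m=1$ and $\alpha=1/q$. By Corollary~\ref{c:simple}, the weight $1-\sqrt{(q+1)/(q\varrho^2+1)}$ gives a level-$\alpha$ test for every $\varrho\ge1$. Its size is at least $.0967$ for $q=10$, at least $.0496$ for $q=20$, and at least $.0249$ for $q=40$. Table~\ref{tb:weights} compares it to the original weights.

\begin{table}[ht]
\caption{Weights for one exempt control. ``New'' is \eqref{eq:closed} with $b=1$, rounded up. ``Old'' is from Table~1 of \citet{hagemann2020}. A dash marks a cell left empty there.}\label{tb:weights}
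\centering
\begin{tabular}{ccccccc}
\hline
&\multicolumn{2}{c}{$q=10$, $\alpha=.10$}&\multicolumn{2}{c}{$q=20$, $\alpha=.05$}&\multicolumn{2}{c}{$q=40$, $\alpha=.025$}\\
$\varrho$&New&Old&New&Old&New&Old\\
\hline
2&.4821&.6333&.4909&.5020&.4954&.5001\\
3&.6524&--&.6594&.6703&.6630&.6667\\
5&.7907&--&.7953&.8042&.7977&.8001\\
9&.8836&--&.8862&.8923&.8876&.8890\\
\hline
\end{tabular}
\end{table}

The critical value for $Y-\bar X$ is proportional to $1/(1-w)$. It falls by 29\% at $q=10$ and $\varrho=2$, by 2\% to 5\% at $q=20$, and by about 1\% at $q=40$. For $m=1$, the practical gain is therefore concentrated in designs with few controls.
\end{example}

\begin{example}[Two controls]\label{ex:two}
Let $q=2$ and $m=1$. Here $\xi_2\ge7/8$, so the original bound is of no use. Because $F_1\equiv1$, we have $\psi(s)=1/4+\arctan(\gamma(s))/(2\pi)$. With $c=w(2-w)/4$, the derivative of $\gamma$ with respect to $s^2$ has the sign of $c(1-\varrho^2)-(1+\varrho^2)(a^2+cs^2)$. For $\varrho\ge1$ this is negative, and so
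\[
\size_1(w)=\frac14+\frac1{2\pi}\arctan\frac{a^2-c}{a}.
\]
For $\alpha\le1/4$, it follows that $1-w^*$ is the positive root $u$ of
\[
(4\varrho^2+1)u^2+4\varrho\cot(2\pi\alpha)u=1.
\]
For example, $\alpha=.05$ and $\varrho=1$ give $w^*\approx.9213$.
\end{example}

\section{Conclusion}\label{s:conc}

The size of the rearrangement test can be computed exactly, and the test is available at every level once there are two controls. It tolerates any number of exempt controls. When there are many of them it can attain a power bound that the $t$ test misses. One question remains open. For $m\ge2$ independent normal exempt controls, I have not reduced the exact maximum in \eqref{eq:cube} to a scalar problem. I conjecture that it is attained with $s_1=\dots=s_m$. Theorem~\ref{t:size}(ii) limits how much an answer could improve the calibration.

\appendix
\section{Proofs}

By invariance, take $\mu_0=0$ throughout.

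\begin{proof}[Proof of Theorem~\ref{t:scales}]
Let $f_0(y)=h_0(y/\sigma)/\sigma$. We have $R=\E\int_{g(X)}^\infty f_0(y)\,dy$, which is continuous on $(0,\infty)\times[0,\infty)^q$ by dominated convergence. It therefore suffices to prove the two monotonicity claims when all $\sigma_k>0$. In that case $X_k$ has density $f_k(x)=h(x/\sigma_k)/\sigma_k$, and ties have probability zero.

\emph{Step 1: Derivatives.} Let $I_k=1\{X_k=M\}$, so that $\sum_kI_k=1$ almost surely, and write $g=g(X)$. The function in \eqref{eq:g} is Lipschitz. Away from ties its $k$th partial derivative is $(1+q\beta)I_k-\beta$. Because $f_0$ is bounded and continuous and $\E|Z_1|<\infty$, dominated convergence shows that $R$ is continuously differentiable, with
\[
\sigma\frac{\partial R}{\partial\sigma}=\E\,gf_0(g),\qquad
-\sigma_k\frac{\partial R}{\partial\sigma_k}=\E\,X_k\bigl((1+q\beta)I_k-\beta\bigr)f_0(g).
\]
On $\{I_k=1\}$, \eqref{eq:g} gives $(1+q\beta)X_k=g+\beta\sum_jX_j$. Also $X_k=\sum_jI_jX_k$. Hence
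\begin{equation}\label{eq:decomp}
\sigma\frac{\partial R}{\partial\sigma}=\sum_{k=1}^qA_k,\qquad
-\sigma_k\frac{\partial R}{\partial\sigma_k}=A_k+\beta\sum_{j\ne k}C_{kj},
\end{equation}
where
\[
A_k=\E\,I_k\,gf_0(g),\qquad C_{kj}=\E\,(I_kX_j-I_jX_k)f_0(g).
\]
These expectations converge absolutely, which justifies the uses of Fubini's theorem below.

\emph{Step 2: $A_k\ge0$ for all $k$.} On the set where $x_k$ is the largest coordinate, change variables to $u_j=x_k-x_j>0$ for $j\ne k$ and $t=g(x)=x_k+\beta\sum_{j\ne k}u_j$. The Jacobian has absolute value one, and $t$ ranges over $\R$ for each $u$. With $u_k=0$ and $b_j=u_j+\beta\sum_iu_i\ge0$, we have $x_j=t-b_j$ for all $j$. Pair $t$ with $-t$ and use that the densities are even to obtain
\[
A_k=\int_{(0,\infty)^{q-1}}\int_0^\infty tf_0(t)\Bigl(\prod_{j=1}^qf_j(t-b_j)-\prod_{j=1}^qf_j(t+b_j)\Bigr)dt\,du.
\]
The integrand is nonnegative because $|t-b_j|\le t+b_j$. By \eqref{eq:decomp}, $R$ is nondecreasing in $\sigma$.

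\emph{Step 3: $C_{kj}\ge0$ if $\sigma_j\le\sigma_k$.} Only the event that $X_j$ or $X_k$ is the maximum contributes to $C_{kj}$. Write $\ell$ for the larger and $x$ for the smaller of these two coordinates. Fix $\ell$ and the remaining coordinates $x_i<\ell$, $i\ne j,k$. Whichever of the two is larger, the value of $g$ is
\[
G(x)=\ell+\beta(\ell-x)+\beta\sum_{i\ne j,k}(\ell-x_i).
\]
Thus $C_{kj}$ is the integral, against $d\ell\prod_{i\ne j,k}1\{x_i<\ell\}f_i(x_i)\,dx_i$, of
\begin{equation}\label{eq:inner}
\int_{-\infty}^\ell xJ(x)f_0\bigl(G(x)\bigr)dx,\qquad J(x)=f_k(\ell)f_j(x)-f_j(\ell)f_k(x).
\end{equation}
Concavity of $t\mapsto\log h(e^t)$ and $\sigma_j\le\sigma_k$ imply that $f_k(x)/f_j(x)$ is nondecreasing in $|x|$. So the even function $J$ is nonnegative for $|x|\le|\ell|$ and nonpositive for $|x|\ge|\ell|$. In particular, $xJ(x)\ge0$ for $x\le-|\ell|$. If $\ell\le0$, this shows that \eqref{eq:inner} is nonnegative. If $\ell>0$, what remains of \eqref{eq:inner} is the integral over $(-\ell,\ell)$, which equals
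\[
\int_0^\ell xJ(x)\Bigl(f_0\bigl(G(x)\bigr)-f_0\bigl(G(-x)\bigr)\Bigr)dx.
\]
Here $J(x)\ge0$ and $0<\ell\le G(x)\le G(-x)$. Since $f_0$ decreases on $[0,\infty)$, this integral is nonnegative too.

\emph{Step 4: Conclusion.} By \eqref{eq:decomp} and Steps 2 and 3, $\partial R/\partial\sigma_k\le0$ at every point where $\sigma_k=\max_j\sigma_j$. The function $t\mapsto R(\sigma;\sigma_1\wedge t,\dots,\sigma_q\wedge t)$ is continuous. At $t\notin\{\sigma_1,\dots,\sigma_q\}$, its derivative is the sum of the partial derivatives in the capped coordinates, and each capped coordinate is maximal. The function is therefore nonincreasing. It equals $R(\sigma;\sigma_1,\dots,\sigma_q)$ for large $t$, which proves \eqref{eq:cap}.

For $\lambda\in\Lambda_m$, raise $\sigma$ to $\bar\sigma$ and apply \eqref{eq:cap} with $t=\usig$. At least $p$ of the capped scales equal $\usig$. Divide all scales by $\usig$ and relabel the controls to obtain ``$\le$'' in \eqref{eq:cube}. Conversely, every configuration on the right of \eqref{eq:cube} lies in $\Lambda_m$ after multiplication by $\usig$. The maximum exists by continuity.
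\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:size}]
By \eqref{eq:cube}, we may take $Y=\varrho Z_0$, $X_k=Z_k$ for $k\le p$, and $X_{p+j}=s_jZ_{p+j}$ with $s_j\in[0,1]$ for $j\le m$. Recall that $D_p$ is independent of $\bar Z_p$. If $m=0$, the test rejects when $(1-w)(\varrho Z_0-\bar Z_q)\ge D_q$, which has probability $\zeta_0(w)$.

Let $m\ge1$ and let $B$ be the mean of the last $m$ controls. Then $B\sim N(0,s^2/m)$, where $s^2=m^{-1}\sum_js_j^2\in[0,1]$. By \eqref{eq:test}, the test rejects if and only if
\[
L\coloneqq(1-w)Y+w\bar X=aZ_0+p\epsilon\bar Z_p+m\epsilon B\ge M.
\]
This implies $L\ge M_p$ and $L\ge B$. The converse holds if $m=1$ or $s=0$. Put
\begin{align*}
U&=L-\bar Z_p=aZ_0-(1-p\epsilon)\bar Z_p+m\epsilon B,\\
V&=L-B=aZ_0+p\epsilon\bar Z_p-(1-m\epsilon)B.
\end{align*}
The centered normal pair $(U,V)$ is independent of $D_p$. The variance of $U$ is $\kappa(s)^2$, and the covariance of $U$ and $V$ is the numerator of $\gamma(s)$. The determinant of the covariance matrix of $(U,V)$ is the same as that of $(U,U-V)=(U,B-\bar Z_p)$. By Lagrange's identity and $1-p\epsilon-m\epsilon=1-w$, it equals
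\[
\frac{a^2}p+\frac{a^2s^2}m+\frac{(1-w)^2s^2}{pm},
\]
which is the square of the denominator of $\gamma(s)$. Hence $P(V\ge0\mid U=\kappa(s)y)=\Phi(\gamma(s)y)$ and
\begin{equation}\label{eq:psi}
P(L\ge M_p,\ L\ge B)=P(U\ge D_p,\ V\ge0)=\psi(s).
\end{equation}
Together with \eqref{eq:cube}, this proves (i) and the first claim in (ii).

Next, write $\psi(s)=\Psi(\kappa(s),\gamma(s))$, where
\[
\Psi(\kappa,\gamma)=\int_0^\infty F_p(\kappa y)\Phi(\gamma y)\phi(y)\,dy=\E\int_{D_p/\kappa}^\infty\Phi(\gamma y)\phi(y)\,dy
\]
and $\Psi(\kappa,\infty)=H_p(\kappa)$. The function $\Psi$ is strictly increasing in $\gamma$. Moreover, $0\le\kappa\,\partial\Psi/\partial\kappa\le\sup_{x\geq 0}x\phi(x)=\phi(1)<1/4$. For every $\gamma\le\infty$, it follows that
\begin{equation}\label{eq:lip}
\Psi\bigl(\kappa(1),\gamma\bigr)-\Psi\bigl(\kappa(0),\gamma\bigr)\le\frac18\log\Bigl(1+\frac{m\epsilon^2}{\kappa(0)^2}\Bigr)\le\frac{m\epsilon^2}{8a^2}.
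\end{equation}
The numerator of $\gamma(s)$ is nonincreasing in $s$ and the denominator is increasing. If $a^2\ge\epsilon(1-p\epsilon)$, then $\gamma(0)\ge0$ and so $\gamma(s)\le\gamma(0)$. Thus $\psi(s)\le\Psi(\kappa(1),\gamma(0))$, and \eqref{eq:lip} completes the proof of (ii).

For (iii) with $m\ge1$, \eqref{eq:psi} says that $\psi(s)$ is the rejection probability when the controls are $Z_1,\dots,Z_p,B,\dots,B$ with $B=sZ_{p+1}/\sqrt m$. For these controls the sum in \eqref{eq:g} is almost surely positive, and $\beta$ increases continuously from $0$ to $\infty$ in $w$. So $\psi(s)$ is jointly continuous in $(s,w)$ and strictly decreases to zero in $w$. Its maximum over $s\in[0,1]$ is then continuous and strictly decreasing, and it tends to zero by Dini's theorem. For $m=0$, apply the same reasoning to $Z_1,\dots,Z_q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:simple}]
Expanding the square gives, for every $m$,
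\begin{equation}\label{eq:kappa1}
\kappa(1)^2=(1-w)^2\Bigl(\varrho^2+\frac1q\Bigr)+\frac1p-\frac1q\le a^2+\frac1p.
\end{equation}
Let $m\ge1$. The numerator of $\gamma(s)$ is at most $a^2$, strictly so if $w>0$. The denominator is at least $a/\sqrt p$. Thus $\gamma(s)\le a\sqrt p$ and $\psi(s)\le\Psi(\sqrt{a^2+1/p},a\sqrt p)$. The inequality is strict if $w>0$, and it is an equality if $w=s=0$. The calculation behind \eqref{eq:psi}, applied to the pair $(aZ_0-\bar Z_p,aZ_0)$, gives
\[
\Psi\bigl(\sqrt{a^2+1/p},a\sqrt p\bigr)=P(aZ_0\ge M_p,\ Z_0\ge0)=\int_0^\infty\Phi(ay)^p\phi(y)\,dy.
\]
This proves (i).

For every $m$ we have $\zeta_m(w)\le H_p(\kappa(1))$, with equality if $m=0$. For every $b\ge0$, independence of $D_p$ and $\bar Z_p$ gives
\begin{equation}\label{eq:oracle}
H_p\bigl(\sqrt{b^2+1/p}\bigr)=P(bZ_0-\bar Z_p>D_p)=P(bZ_0>M_p)=\int_{-\infty}^\infty\Phi(by)^p\phi(y)\,dy.
\end{equation}
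The weight \eqref{eq:closed} makes $\kappa(1)^2=b^2+1/p$, which proves the first claim in (ii). For $b=1$, \eqref{eq:oracle} equals $1/(p+1)$, and $a\ge1$ because $\varrho\ge1$. If $m\ge1$, then at $s=0$
\[
\size_m(w)\ge\psi(0)=H_p\bigl(\kappa(0)\bigr)-P(M_p\le L<0)\ge H_p\bigl(\kappa(0)\bigr)-2^{-p}.
\]
Now apply \eqref{eq:lip} with $\gamma=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:half}]
Here $p=q-1$, $a$ is fixed, and $L=aZ_0+p\epsilon\bar Z_p+\epsilon sZ_q$. By \eqref{eq:psi},
\[
\psi(s)=H_p\bigl(\kappa(s)\bigr)-e(s),\qquad e(s)=P(M_p\le L<sZ_q),
\]
and $e(0)\le2^{-p}$. Let $r=\sqrt{2\log q}$, so that $\Phi(-xr)=q^{-x^2+o(1)}$ uniformly for $x$ in compact subsets of $(0,\infty)$. Call an event negligible if its probability is $o(q^{-K})$ for every $K$. Fix $\eta\in(0,1/2)$. The event $\{M_p\le(1-\eta)r\}$ is negligible because its probability is at most $\exp(-p\Phi(-(1-\eta)r))$. The event $\{|\bar Z_p|+\epsilon|Z_q|>\eta r\}$ is negligible because $\bar Z_p$ and $\epsilon Z_q$ have variances $O(1/q)$. Outside these two events,
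\[
M_p>(1-\eta)r,\qquad |D_p-M_p|\le\eta r,\qquad |L-aZ_0|\le\eta r\quad\text{for all }s.
\]
In addition, $P(M_p\le(1+\eta)r)\to1$.

We have $\kappa H_p'(\kappa)=\E(D_p/\kappa)\phi(D_p/\kappa)$, and $x\phi(x)$ is bounded and decreasing on $[1,\infty)$. Since $\kappa(s)\to a$ uniformly and $\eta$ is arbitrary, the bounds above give $\kappa H_p'(\kappa)=q^{-1/a^2+o(1)}$ uniformly on $[\kappa(0),\kappa(1)]$. Because $\kappa(s)^2=\kappa(0)^2+w^2s^2/q^2$, it follows that, uniformly in $0\le s<s'\le1$,
\begin{equation}\label{eq:gain}
H_p\bigl(\kappa(s')\bigr)-H_p\bigl(\kappa(s)\bigr)=(s'^2-s^2)\,q^{-2-1/a^2+o(1)}.
\end{equation}
Up to a negligible event, the event in $e(s)$ is contained in the intersection of $\{aZ_0>(1-2\eta)r\}$ and $\{sZ_q>(1-\eta)r\}$. Up to a negligible event, it contains the intersection of
\[
\{M_p\le(1+\eta)r\},\quad\{(1+2\eta)r<aZ_0\le(1+3\eta)r\},\quad\{sZ_q>(1+4\eta)r\}.
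\]
In each intersection the events are independent. Since $\eta$ is arbitrary, uniformly in $s\in[1/2,1]$,
\begin{equation}\label{eq:loss}
e(s)=q^{-1/s^2-1/a^2+o(1)}.
\end{equation}

Fix $\tau\in(0,1/4)$. If $s^2\le1/2-2\tau$, take $s'^2=1/2-\tau$. For large $q$, the gain \eqref{eq:gain} exceeds $e(s')$, so $\psi(s')>\psi(s)$. If $s^2\ge1/2+\tau$, then for large $q$ the loss \eqref{eq:loss} exceeds the sum of $e(0)$ and the gain \eqref{eq:gain} from $0$ to $s$, so $\psi(s)<\psi(0)$. Both statements are uniform in $s$. Hence $1/2-2\tau<s_q^2<1/2+\tau$ eventually.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
Start with the $t$ test and put $c_q'=c_q\sqrt{p/q}/\varrho$. Consider the null with $\sigma=\varrho$ and $\sigma_k=1\{k\le p\}$, which lies in $\Lambda_m$. In both parts $p\to\infty$ and $\varrho$ is bounded away from zero, so $qS^2/p\to1$ and $\bar X/\varrho\to0$ in probability. The test rejects if $Z_0+o_P(1)>c_q'(1+o_P(1))$. Since it has level $\alpha$, we must have $\liminf c_q'\ge z$. Under the alternative in the theorem, $S\to1$ in probability and the test rejects if
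\[
Z_0+\delta/\varrho+o_P(1)>c_q'\sqrt{q/p}\,\bigl(1+o_P(1)\bigr).
\]
This gives the claims about the $t$ test in (i) and (ii).

For the rearrangement test, \eqref{eq:kappa1} and \eqref{eq:oracle} give $\zeta_m(w)\le P(aZ_0>M_p)$. Recall that $M_p/\sqrt{2\log p}\to1$ and $D_p/\sqrt{2\log p}\to1$ in probability as $p\to\infty$.

In (i), fix $\eta>0$ and define $w\in(0,1)$ by $1-w=\sqrt{2\log q}/((1+\eta)z\varrho)$. Since $\log p/\log q\to1$, we have $P(aZ_0>M_p)\to\Phi(-(1+\eta)z)<\alpha$. So $w^*\le w$ eventually, and the power of $\varphi_{w^*}$ is then at least
\[
P\bigl(a(Z_0+d-\bar Z_q/\varrho)\ge D_q\bigr)\to\Phi\bigl(d-(1+\eta)z\bigr).
\]
Let $\eta\to0$. For the upper bound, a level-$\alpha$ test must have level $\alpha$ at the simple null that has the same $\lambda$ as the alternative. By the Neyman-Pearson lemma its power is at most $\Phi(d-z)$.

In (ii), $\zeta_m(0)\le P(\varrho Z_0>M_p)\to0$, so $w^*=0$ eventually. The power is then $P(\varrho Z_0+2\sqrt{\log q}\ge M_q)$, which tends to one.
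\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:arbitrary}]
Relabel the controls so that the first $p$ are the normal ones, and let $M'$ be their maximum. Because $M\ge M'$ and all terms of the sum in \eqref{eq:g} are nonnegative,
\begin{equation}\label{eq:drop}
g(X)\ge M'+\beta\sum_{k=1}^p(M'-X_k).
\end{equation}
Equality holds if the other $m$ controls all equal $M'$. The right side is the threshold of the rearrangement test that uses only the first $p$ controls and the weight $w'\in[0,1)$ given by $w'/(p(1-w'))=\beta$. This means $1-w'=q(1-w)/(q-mw)$. Apply Theorem~\ref{t:size}(i) to that test, with $p$ controls of which none is exempt. Its size is \eqref{eq:arbitrary} and is attained at $\sigma=\bar\sigma$ and $\sigma_1=\dots=\sigma_p=\usig$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asy}]
Subtracting $\theta_0$ from every entry of $\hat\theta_n$ and multiplying by $\sqrt n$ does not change the test decision. If $\theta_1=\theta_0+\delta/\sqrt n$, the resulting vector converges weakly to $(Y,X)$ from the normal model with parameters $\lambda$ and $\delta$. The function $g$ is continuous. Also $P(Y=g(X))=0$, because $\sigma>0$ and $Y$ is independent of $X$. The portmanteau theorem gives convergence of the rejection probability, and Theorems~\ref{t:scales} and~\ref{t:size} give the claims under the null. If $\theta_1>\theta_0$ is fixed, then $\hat\theta_1-g(\hat\theta_{0,1},\dots,\hat\theta_{0,q})$ converges in probability to $\theta_1-g(\theta_0,\dots,\theta_0)=\theta_1-\theta_0>0$.
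\end{proof}

\end{document}
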